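\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Prop}{Proposition}[section]
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\lps}{\lambda_{PS}}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}
\title[The Weinstein conjecture without Bishop disks]
{The Weinstein conjecture for PS-overtwisted manifolds without Bishop disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albers and Hofer that a Plastikstufe
forces every Reeb flow to have a contractible periodic orbit. An explicit
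isotopy of closed Lagrangian submanifolds replaces the Bishop family.
\end{abstract}
\maketitle

\section{Introduction and Main Result}

Let $M$ be a closed manifold of dimension $2n-1\geq3$ and $\lambda$ a contact
form on $M$, so that $\lambda\wedge d\lambda^{n-1}$ has no zeros. Its kernel
$\xi$ is a contact structure. Its Reeb vector field $X$ spans the kernel of
$d\lambda$ and is normalized by $\lambda(X)=1$. The Weinstein conjecture
\cite{We} predicts that $X$ always has a periodic orbit. It was proved by
C.~Viterbo \cite{Vi} for hypersurfaces of contact type in $\R^{2n}$, by
H.~Hofer \cite{Ho} for overtwisted three-manifolds, and by C.~Taubes \cite{Ta}
for all three-manifolds. P.~Albers and H.~Hofer \cite{AH} carried the
overtwisted case over to higher dimensions. They used the following notion of
K.~Niederkr\"uger \cite{Ni}, which we take in the form given in \cite{AH}.
Points of the closed unit disk $\D^2$ are written $x+iy=re^{i\varphi}$.

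\begin{Def}\label{def}
A \emph{Plastikstufe} in $(M,\xi)$ is the image of an embedding
$\iota:\D^2\times S\to M$, with $S$ a closed manifold of dimension $n-2$, such
that for some contact form $\lps$ with kernel $\xi$ the form
$\beta=\iota^*\lps$ satisfies the following.
\begin{enumerate}
\item We have $\beta\wedge d\beta=0$. The form $\beta$ equals $x\,dy-y\,dx$
near $\{r=0\}$, has no zeros on $\{r>0\}$, and pulls back to zero on $\{r=1\}$.
\item On $\{0<r<1\}$ the leaves of $\ker\beta$ form an $S^1$-family. Each is
diffeomorphic to $(0,1)\times S$, with one end converging to $\{r=0\}$ and the
other asymptotic to $\{r=1\}$.
\end{enumerate}
If a Plastikstufe exists, $(M,\xi)$ is called \emph{PS-overtwisted}.
\end{Def}

The purpose of this note is to give a simpler proof of their result.

\begin{Thm*}[Albers--Hofer]
On a closed PS-overtwisted contact manifold $(M,\xi)$, the Reeb flow of any
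contact form $\lambda$ with kernel $\xi$ has a contractible periodic orbit.
\end{Thm*}

The proof in \cite{AH}, like its extensions \cite{NR,SSZ}, follows a Bishop
family of holomorphic disks out of the singular set $S$. This requires a normal
form and a special almost complex structure near $S$, uniqueness and regularity
of the Bishop disks, a barrier at the boundary of the Plastikstufe, a cobordism
between $\lps$ and $\lambda$, and transversality and compactness for simple
disks modulo reparametrization. None of these steps occurs below.

Instead we use the Plastikstufe to assign a closed Lagrangian submanifold of
the symplectization to each embedded circle in an L-shaped planar domain. One
arm of the L belongs to $S$ and the other to the boundary. A circle stretched
along the first arm gives, after rescaling, a Lagrangian which can be displaced
with very little energy. A circle stretched along the second arm gives one
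which bounds no small holomorphic curve. The two are Hamiltonian isotopic,
because the circle can be slid around the corner. A classical continuation
argument, starting at a constant disk, shows that this is possible only if a
finite energy plane bubbles off. It works for any almost complex structure
adapted to $\lambda$.

\begin{Rmk}
The continuation argument of Section \ref{sec:proof} is not new, and we include
it for completeness. It is Gromov's \cite{Gr}, in the form in which Oh
\cite{Oh} used it to prove Chekanov's bound on displacement energy \cite{Ch2}.
For symplectizations without contractible Reeb orbits, versions of it are given
by Massot and Niederkr\"uger \cite{MN} and by Shelukhin
\cite[Proposition 8]{Sh}.

The closest earlier idea is Shelukhin's observation in \cite{Sh} that such
bounds fail for overtwisted manifolds, whose symplectizations contain closed
exact Lagrangians by Murphy \cite{Mu} and, in dimension three, by Dimitroglou
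Rizell \cite{DR}. Together with Huang's theorem \cite{Hu} that a Plastikstufe
implies overtwistedness, this is another route to the theorem, but in higher
dimensions it rests on deep $h$-principles. See also \cite{dPN}, where periods
of Reeb orbits are related to the flexibility of Legendrians.

Our contribution is the elementary construction in Sections \ref{sec:setup} and
\ref{sec:lag}, whose Lagrangians are not exact. It borrows the Lagrangian lift
of a pre-Lagrangian from \cite{EHS}, the product of a planar circle with a
Legendrian from Mohnke \cite{Mo}, instantaneous displacement from \cite{LS,Po},
and the study of displacement energy under small non-exact deformations from
Chekanov \cite{Ch1}.
\end{Rmk}

\section{Background}

\noindent This section lists the standard facts we use. None of them involves
a Plastikstufe.

\subsection{The symplectization}\label{sec:sympl}

Let $W\subset T^*M$ be the set of positive multiples of the covectors
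$\lambda(m)$, $m\in M$. It carries the tautological one-form $\Theta$ and the
symplectic form $\omega=d\Theta$. Multiplying covectors by $c>0$ multiplies
$\Theta$ by $c$. We define Hamiltonian vector fields by $i_{X_H}\omega=-dH$,
denote their flows by $\phi_H^t$, and put $\osc H=\max H-\min H$ for
$H\in C^\infty_c(W)$.

\smallskip\noindent\emph{Flow boxes.} If a vector field is nowhere tangent to a
compact submanifold $Q$, possibly with boundary, then its flow embeds
$Q\times[-\varepsilon,\varepsilon]$ for small $\varepsilon>0$.

\smallskip\noindent\emph{Legendrian neighborhoods} \cite[Theorem 6.2.2]{Ge}.
A closed Legendrian $\Lambda\subset M$ has a neighborhood
\[
U=\{(z,q,p)\in\R\times T^*\Lambda \mid |z|<\rho,\ |p|<\rho\}
\]
in which $\Lambda=\{z=0,\,p=0\}$ and $\lambda$ is a positive multiple of
$dz+p\,dq$. Reading $b(dz+p\,dq)$ as a covector at $(z,q)$ identifies the part
of $W$ over $U$ with
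\begin{equation}\label{eq:cone}
W|_U=\{\,b\,dz+p'dq \mid |z|<\rho,\ |p'|<\rho b\,\}\subset T^*(\R\times\Lambda),
\end{equation}
and $\Theta$ with the tautological form. The fibers of this set are convex cones
containing $dz$. The Hamiltonian flow of $-z$ adds $\tau\,dz$ in time $\tau$,
so it stays in $W|_U$ for all $\tau\geq0$.

\smallskip\noindent\emph{Exact isotopies.} Let $j_s:Q\to W$, $s\in[0,1]$, be a
smooth family of Lagrangian embeddings of a closed manifold such that the class
$[j_s^*\Theta]$ is constant. Then a compactly supported Hamiltonian
diffeomorphism maps $j_0(Q)$ to $j_1(Q)$. Indeed,
$\omega(\partial_sj_s,dj_s\,\cdot)$ is exact by Cartan's formula, so it equals
$-d(H_s\circ j_s)$ for a smooth family $H_s\in C_c^\infty(W)$, and then
$X_{H_s}-\partial_sj_s$ is tangent to $j_s(Q)$.

\subsection{Holomorphic curves}\label{sec:hol}

Identify $\R\times M$ with $W$ by $(a,m)\mapsto e^a\lambda(m)$, so that
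$\Theta=e^a\lambda$. Fix any $\R$-invariant almost complex structure $J$ with
$J\partial_a=X$ which preserves $\xi$ and is compatible with $d\lambda$ there.
Unless stated otherwise, lengths refer to the metric $\omega(\cdot,J\cdot)$.
Let $\HH$ be the closed upper half-plane and $K\subset W$ a closed Lagrangian.

\smallskip\noindent\emph{Subharmonicity.} A $J$-holomorphic map $v$ satisfies
$v^*\lambda=-d(a\circ v)\circ i$, and $v^*d(\chi(a)\lambda)\geq0$ whenever
$\chi,\chi'\geq0$. Hence $a\circ v$ is subharmonic, and if $a\circ v$ is
constant, so is $v$.

\smallskip\noindent\emph{Elliptic theory}
\cite[Theorems B.4.1, B.4.2, C.1.10]{MS}. Consider maps from a Riemann surface
to $W$ which send the boundary to $K$. Solutions of class $W^{1,4}$ of an
equation $\bar\partial_Ju=\nu(\zeta,u)$ with smooth $\nu$ are smooth. If
$\nu_j\to\nu$ in $C^\infty_{loc}$, then a locally $C^1$-bounded sequence of
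solutions of $\bar\partial_Ju_j=\nu_j(\zeta,u_j)$ has a subsequence converging
in $C^\infty_{loc}$. (As usual, one reduces to $\nu=0$ by passing to graphs.)
A real linear Cauchy--Riemann operator of rank $n$ over $\D^2$, with a totally
real boundary condition of Maslov index zero, is Fredholm of index $n$.

\smallskip
As in \cite{AH}, the periodic orbit will come from a finite energy plane. The
following result holds in every dimension and needs no non-degeneracy
assumption; compare \cite[Section 3]{MN}.

\begin{Prop}[{\cite[Theorem 31]{Ho}}]\label{prop:hofer}
Suppose that $v:\C\to W$ is non-constant and $J$-holomorphic, and that
$\sup_\chi\int_\C v^*d(\chi(a)\lambda)<\infty$, where $\chi$ ranges over the
smooth non-decreasing functions $\R\to[0,1]$. Then $X$ has a contractible
periodic orbit.
\end{Prop}

\subsection{Continuation of solutions}

We use Smale's degree modulo two \cite{Sm} in the following form. Let $\B$ be a
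metrizable Banach manifold with smooth bump functions. Manifolds of $W^{1,4}$
maps qualify, since the fourth power of the norm is smooth.

\begin{Prop}\label{prop:degree}
Let $\F$ be a smooth section of a Banach bundle over $[0,R_0]\times\B$ with
compact zero set $Z$. Assume that its linearization in the direction of $\B$ is
Fredholm of index zero along $Z$. If $\F(0,\cdot)$ has exactly one zero $u_0$,
and this linearization is invertible there, then $\F(R_0,\cdot)$ has a zero.
\end{Prop}

\begin{proof}
Suppose not. As $Z$ is compact, there are smooth sections $e_1,\dots,e_l$,
vanishing near $R=0$ and $R=R_0$, such that
$(R,u,c)\mapsto\F(R,u)+\sum c_ie_i(R,u)$ has surjective linearization along
$Z\times\{0\}$. Near $Z\times\{0\}$ its zeros form a manifold of dimension
$l+1$, whose boundary consists of the points $(0,u_0,c)$. Take a compact
neighborhood of $Z\times\{0\}$ in this manifold. On its frontier $c$ is bounded
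away from $0$. Its fiber over a small regular value of $c$ is therefore a
compact one-manifold with exactly one boundary point, which is impossible.
\end{proof}

\section{Proof of the theorem}

\noindent We may take $M$ and $S$ connected. We identify the Plastikstufe $P$
with $\D^2\times S$ and write
\[
S=\{r=0\},\qquad \Ph=\{0<r<1\},\qquad\Lambda=\{r=1\},\qquad N=S^1\times S.
\]
By Definition \ref{def}(1), $\Lambda$ is Legendrian and $\beta(\partial_r)\neq0$
along $\Lambda$. Reversing the signs of both $\lps$ and $y$ preserves the
definition, so we may assume $\beta(\partial_r)>0$ along $\Lambda$. Reversing
the sign of $\lambda$ only reverses the Reeb flow, so we may also assume that
$\lambda$ is a positive multiple of $\lps$.

\subsection{The set-up}\label{sec:setup}

Near $S$ we have $\beta=r^2d\varphi$. By Definition \ref{def}(2), each leaf in
$\Ph$ arrives at $S$ with exactly one angle $\varphi$. Let
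$\theta:\Ph\to\R/2\pi\Z$ assign this angle to all points of the leaf. Locally
$\theta$ is $\varphi$ composed with a holonomy map, so it is a smooth
submersion. Thus $\beta=g\,d\theta$, where $g$ has no zeros and equals $r^2$
near $S$. In particular $g>0$. The embedding
\[
\ell:\Ph\to W,\qquad \ell(m)=\lps(m)/g(m),
\]
satisfies $\ell^*\Theta=d\theta$, so its image $L$ is Lagrangian. We describe
its two ends.

\smallskip\noindent\emph{Near $S$.} Define $h:W\to(0,\infty)$ by
$w=h(w)\lps$. Then $h\circ\ell=r^{-2}$ near $S$, and $X_h$ is the lift of the
Reeb vector field of $\lps$ which preserves $h$. Since $\beta$ vanishes at the
points of $S$, this Reeb vector field is nowhere tangent to $P$ near $S$. For
small $r_0,\varepsilon>0$ we therefore have an embedding
\begin{equation}\label{eq:Psi}
\begin{gathered}
\Psi:(0,\infty)\times[-\varepsilon,\varepsilon]\times\{r\leq r_0\}\to W,\qquad
\Psi(\sigma,\tau,m)=\sigma\,\phi_h^\tau(\lps(m)),\\
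\Psi^*\Theta=\sigma\,(d\tau+x\,dy-y\,dx).
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Near $\Lambda$.} Choose a neighborhood $U$ as in
Section \ref{sec:sympl}. Along $\Lambda$ we have $\partial_rz>0$, because
$\beta(\partial_r)>0$. So for small $\delta>0$ the map $(z,q)$ takes a collar of
$\Lambda$ in $P$ diffeomorphically onto $(-\delta,0]\times\Lambda$. On the
interior of this collar we regard $\theta$ as a function of $(z,q)$. In the
model \eqref{eq:cone} the map $\ell$ is then a one-form on
$(-\delta,0)\times\Lambda$. Since $\ell^*\Theta=d\theta$, this one-form is
$d\theta$.

\smallskip
Next we join the Hamiltonians $h$ and $-z$. Let $\chi(r)\in[0,1]$ be smooth,
non-decreasing, equal to $1$ near $r=1$, and supported in a collar on which
$\partial_rz>0$ and $z>-1$. Put
\[
f=(1-\chi)\,r^{-2}-\chi z:\Ph\to(0,\infty).
\]
Then $\partial_rf<0$, and $f$ runs from $\infty$ to $0$ along each radius. So
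for $\sigma>0$ and $\nu\in N$ the radius $(0,1)\times\{\nu\}$ contains a unique
point $m(\sigma,\nu)$ with $f=\sigma$, and $m:(0,\infty)\times N\to\Ph$ is a
diffeomorphism.

Over $M\setminus(S\cup\Lambda)$ the submanifold $L$ is a closed subset, so
$f\circ\ell^{-1}$ extends smoothly to that part of $W$. A partition of unity on
$M$ now gives a smooth $F:W\to\R$ with $F\circ\ell=f$, which equals $h$ over a
neighborhood of $S$ and $-z$ over a neighborhood of $\Lambda$. We decrease
$\rho$ and then $\delta$ until $F=-z$ on $W|_U$ and $\{f<\delta\}$ is the open
collar $(-\delta,0)\times\Lambda$ above. We decrease $r_0$ and $\varepsilon$
until $f=1/g=r^{-2}$ for $r\leq r_0$ and $F=h$ near the image of $\Psi$.
Finally we define the L-shaped domain
\[
\Sigma=\big((0,\infty)\times(0,\varepsilon)\big)\cup
\big((0,\delta)\times(0,\infty)\big)\subset\R^2
\]
and the map
\[
\Phi:\Sigma\times N\to W,\qquad
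\Phi(\sigma,\tau,\nu)=\phi_F^\tau\big(\ell(m(\sigma,\nu))\big).
\]
In the two arms it is explicit. With $m=m(\sigma,\nu)$ we have
\begin{align}
\Phi(\sigma,\tau,\nu)&=\Psi(\sigma,\tau,m),\quad r(m)=\sigma^{-1/2},
&&\text{if }\sigma\geq r_0^{-2},\label{eq:core}\\
\Phi(\sigma,\tau,\nu)&=(d\theta+\tau\,dz)_{(-\sigma,\,q(m))}
&&\text{if }\sigma<\delta.\label{eq:bdry}
\end{align}

\begin{Prop}\label{prop:Phi}
For small $\varepsilon$ the map $\Phi$ is a well-defined injective immersion,
and $\Phi^*\omega=d\sigma\wedge d\tau$.
\end{Prop}

\begin{proof}
Since $L$ is Lagrangian and $F|_L$ has no critical points, $X_F$ is nowhere
tangent to $L$. Hence $\Phi$ is an immersion wherever it is defined. The flow
preserves $F$ and $\omega$. Thus $F\circ\Phi=\sigma$, the form $\Phi^*\omega$
vanishes on the slices $\{\tau=\mathrm{const}\}$, and
$i_{\partial_\tau}\Phi^*\omega=-d\sigma$. This proves the formula.

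Because $F\circ\Phi=\sigma$, it remains to see that $\Phi$ is defined and
injective for each fixed $\sigma$. For $\sigma\geq r_0^{-2}$ and for
$\sigma<\delta$ this follows from \eqref{eq:core} and \eqref{eq:bdry}. For the
other values we decrease $\varepsilon$ and use a flow box on the compact
manifold $L\cap\{\delta\leq F\leq r_0^{-2}\}$.
\end{proof}

\subsection{The Lagrangians}\label{sec:lag}

Fix a round circle $\gamma\subset(0,\delta/2)\times(0,\varepsilon)$, and let
$A>0$ be the area it encloses. For $k\geq1$ we stretch it along either arm of
$\Sigma$:
\[
\gamma_k=\{(\sigma,k\tau)\mid(\sigma,\tau)\in\gamma\},\qquad
\gamma_k'=\{(k\sigma,\tau)\mid(\sigma,\tau)\in\gamma\}.
\]
By Proposition \ref{prop:Phi},
\[
K_k=\tfrac1k\,\Phi(\gamma_k\times N)\qquad\text{and}\qquad
K_k'=\tfrac1k\,\Phi(\gamma_k'\times N)
\]
are closed embedded Lagrangian submanifolds of $W$.

\begin{Prop}\label{prop:slide}
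For large $k$ there is a compactly supported Hamiltonian diffeomorphism
$\psi_k$ with $\psi_k(K_k)=K_k'$.
\end{Prop}

\begin{proof}
Take $k$ so large that $\gamma_k'\subset\{\sigma>\delta\}$. Choose a smooth
$\mu:(0,\infty)\to[1,k]$ equal to $k$ on $(0,\delta/2]$ and to $1$ on
$[\delta,\infty)$. The map
\[
T(\sigma,\tau)=\Big(\int_0^\sigma\mu,\ \frac{\tau}{\mu(\sigma)}\Big)
\]
is an area-preserving diffeomorphism from
$\{0<\tau<\varepsilon\mu(\sigma)\}\subset\Sigma$ onto
$(0,\infty)\times(0,\varepsilon)$. It sends $\gamma_k$ to $\gamma_k'$, and
$\gamma_k'$ to a horizontal translate of $\gamma_k'$. Applying $T^{-1}$ to the
intermediate translates, we join $\gamma_k$ to $\gamma_k'$ by embedded circles
in $\Sigma$ along which $\oint\sigma\,d\tau$ is constant. The form
$\Phi^*\Theta-\sigma\,d\tau$ is closed, so the class of $\Theta$ is constant
along the resulting Lagrangian isotopy from $K_k$ to $K_k'$. This is an exact
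isotopy in the sense of Section \ref{sec:sympl}.
\end{proof}

\begin{Prop}\label{prop:displace}
For large $k$ there is $H\in C_c^\infty(W)$ with $\osc H<A/2$ and
$\phi_H^1(K_k)\cap K_k=\emptyset$.
\end{Prop}

\begin{proof}
Consider the closed submanifold $I=\Psi(\gamma\times S)$ and the vector field
$Y=\Psi_*\partial_x$ along it, which is nowhere tangent to $I$. By
\eqref{eq:Psi} we have $\Psi^*\omega=d\sigma\wedge d\tau+2\sigma\,dx\wedge dy$
at $r=0$, so $\omega(Y,\cdot)$ vanishes on $TI$. Hence there is
$G\in C_c^\infty(W)$ with $G=0$ and $dG=-\omega(Y,\cdot)$ along $I$, so that
$X_G=Y$ along $I$. Fix $c>0$ so small that $\osc(cG)<A/2$ and $\phi_G^c$
displaces $I$. Then $\phi^1_{cG}=\phi_G^c$ displaces a neighborhood of $I$. For
large $k$ this neighborhood contains $K_k'$, because \eqref{eq:core} gives
\[
K_k'=\big\{\Psi(\sigma,\tau,m)\mid(\sigma,\tau)\in\gamma,\
r(m)=(k\sigma)^{-1/2}\big\}.
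\]
Now take $H=cG\circ\psi_k$.
\end{proof}

\begin{Prop}\label{prop:area}
For large $k$ every non-constant $J$-holomorphic map $v:(\HH,\R)\to(W,K_k)$
satisfies $\int v^*\omega\geq A/2$.
\end{Prop}

\begin{proof}
By \eqref{eq:bdry},
\[
K_k=\big\{(\tau\,dz+\tfrac1k\,d\theta)_{(-\sigma,q)}\mid
(\sigma,\tau)\in\gamma,\ q\in\Lambda\big\}\cong\gamma\times\Lambda .
\]
Letting the coefficient of $d\theta$ run through $[0,1]$, we obtain a compact
subset of $W|_U$ which lies over $(-\delta,0)\times\Lambda$ and contains every
$K_k$. Choose a compactly supported one-form $\eta$ on $W$ which near this set
is the pull-back of $d\theta$ from $(-\delta,0)\times\Lambda$. Then
$\Theta_k=\Theta-\eta/k$ restricts to $-\tau\,d\sigma$ on $K_k$, so its periods
on $K_k$ lie in $A\Z$. As $\eta$ does not depend on $k$, for large $k$ we have
\begin{equation}\label{eq:tame}
0<d\Theta_k(V,JV)\leq2\,\omega(V,JV)\qquad\text{for all tangent vectors }V\neq0.
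\end{equation}

We may assume that $\int v^*\omega$ is finite. Let $l(\varrho)$ be the length of
the arc $v|_{\{|\zeta|=\varrho\}}$. The Cauchy--Schwarz inequality gives
$\int_0^\infty l(\varrho)^2\,\frac{d\varrho}{\pi\varrho}\leq\int v^*\omega$, so
$l(\varrho_j)\to0$ for some sequence $\varrho_j\to\infty$. These arcs have their
end points on the compact submanifold $K_k$. Hence they eventually lie in a
compact neighborhood of $K_k$, and their end points can be joined in $K_k$ by
paths whose lengths tend to zero. By Stokes' theorem the distance from
$\int_{|\zeta|\leq\varrho_j}v^*d\Theta_k$ to $A\Z$ tends to zero. So
$\int v^*d\Theta_k\in A\Z$, and \eqref{eq:tame} gives
$A\leq\int v^*d\Theta_k\leq2\int v^*\omega$.
\end{proof}

\subsection{The proof}\label{sec:proof}

Fix $K=K_k$ and $H$ for which Propositions \ref{prop:displace} and
\ref{prop:area} both hold, and put $E=\osc H<A/2$. The Plastikstufe plays no
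further role.

\begin{center}\it
From now on suppose that $X$ has no contractible periodic orbit.
\end{center}

Identify $\D^2\setminus\{\pm1\}$ biholomorphically with the strip
$\R\times[0,1]$, with coordinate $s+it$. Choose a smooth non-decreasing function
$\kappa$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put
$\kappa_R(s)=\kappa(R^2-s^2)$ for $R\geq0$. The form $\kappa_R\,dt$ vanishes near
$\pm1$, so it is smooth on $\D^2$. Fix $w_0\in K$, and let $\B$ be the component
of the constant map in the space of $W^{1,4}$ maps
$u:(\D^2,\partial\D^2,1)\to(W,K,w_0)$. We study the zeros of the section
\[
\F(R,u)=\big(du-X_H(u)\otimes\kappa_R\,dt\big)^{0,1}
\]
of the bundle of $(0,1)$-forms of class $L^4$ with values in $u^*TW$. On the
strip the equation $\F=0$ reads $\partial_su+J(\partial_tu-\kappa_RX_H(u))=0$.

For $u\in\B$ the boundary loop is contractible in $K$, so $\int u^*\omega=0$.
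A zero of $\F$ satisfies
$|\partial_su|^2=\omega(\partial_su,\partial_tu)-\kappa_R\,\partial_s(H\circ u)$.
Since $\kappa_R$ is non-decreasing for $s\leq0$ and non-increasing for $s\geq0$,
integration by parts yields
\begin{equation}\label{eq:energy}
\frac12\int_{\D^2}\big|du-X_H\otimes\kappa_R\,dt\big|^2
=\iint|\partial_su|^2\,ds\,dt=\iint\kappa_R'(s)\,H(u)\,ds\,dt\leq E .
\end{equation}

\begin{Prop}\label{prop:empty}
For large $R$ the section $\F(R,\cdot)$ has no zero.
\end{Prop}

\begin{proof}
Let $u$ be a zero with $R>1$. Then $\kappa_R=1$ on $[1-R,R-1]$. By
\eqref{eq:energy}, for some $s$ in this interval the path $c=u(s,\cdot)$
satisfies $\int_0^1|\dot c-X_H(c)|^2\,dt\leq E/(2R-2)$. The path
$t\mapsto\phi_H^{-t}(c(t))$ therefore has length at most $C/\sqrt{R-1}$, with
$C$ independent of $R$ and $u$. It joins the disjoint compact sets $K$ and
$\phi_H^{-1}(K)$, so $R$ is bounded.
\end{proof}

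\begin{Prop}\label{prop:compact}
For each $R_0>0$ the zero set of $\F$ in $[0,R_0]\times\B$ is compact.
\end{Prop}

\begin{proof}
Let $(R_j,u_j)$ be zeros. We pass to subsequences freely, and assume that $R_j$
converges. Choose $a_0$ such that $K$ and the support of $H$ lie in
$\{|a|<a_0\}$. Wherever $|a\circ u_j|\geq a_0$ the map $u_j$ is $J$-holomorphic,
so $a\circ u_j\leq a_0$ by the maximum principle.

We measure derivatives with the Euclidean metric on $\D^2$ and the
$\R$-invariant metric $e^{-a}\omega(\cdot,J\cdot)$ on $W$. Let
$C_j=\max|du_j|$ be attained at $\zeta_j$. If $C_j$ is bounded, the maps $u_j$
take values in a fixed compact set, and a subsequence converges by elliptic
theory. Suppose that $C_j\to\infty$. In each of the rescalings below the
Hamiltonian term tends to zero in $C^\infty_{loc}$, so the limit is
$J$-holomorphic.

\smallskip\noindent\emph{Case 1: $C_j(1-|\zeta_j|)$ is bounded.} The maps
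\[
v_j:(\HH,\R)\to(W,K),\qquad
v_j(\zeta)=u_j\big(e^{i\zeta/C_j}\,\zeta_j/|\zeta_j|\big),
\]
satisfy $|dv_j|\leq1$, and $|dv_j|\to1$ at the bounded sequence of points
$-iC_j\log|\zeta_j|$. They converge to a non-constant $J$-holomorphic map
$v:(\HH,\R)\to(W,K)$. The left side of \eqref{eq:energy} is conformally
invariant, so $\int v^*\omega\leq E<A/2$. This contradicts Proposition
\ref{prop:area}.

\smallskip\noindent\emph{Case 2: $C_j(1-|\zeta_j|)\to\infty$.} Put
$b_j=a(u_j(\zeta_j))\leq a_0$. The maps $\zeta\mapsto u_j(\zeta_j+\zeta/C_j)$,
shifted by $-b_j$ in the $\R$-direction, converge to a non-constant
$J$-holomorphic plane $v:\C\to W$. If $b_j$ had a bounded subsequence, the
subharmonic function $a\circ v$ would be bounded above and hence constant, and
so would $v$ be. Thus $b_j\to-\infty$.

Choose a regular value $c_j\in(-a_0-1,-a_0)$ of $a\circ u_j$. Then
$\Omega_j=\{a\circ u_j\leq c_j\}$ is a compact surface in the open disk, on which
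$u_j$ is $J$-holomorphic. Let $\chi:\R\to[0,1]$ be smooth and non-decreasing, and
put $\chi_j(a)=\chi(a-b_j)$. Applying Stokes' theorem twice and then
\eqref{eq:energy}, we get
\[
\int_{\Omega_j}u_j^*d(\chi_j\lambda)
=\chi_j(c_j)\int_{\partial\Omega_j}u_j^*\lambda
=\chi_j(c_j)\,e^{-c_j}\int_{\Omega_j}u_j^*\omega\leq e^{a_0+1}E .
\]
The integrand on the left is non-negative. Since $b_j\to-\infty$, each compact
$B\subset\C$ satisfies $\zeta_j+B/C_j\subset\Omega_j$ for large $j$. Hence
$\int_\C v^*d(\chi\lambda)\leq e^{a_0+1}E$ for every $\chi$. Proposition
\ref{prop:hofer} now gives a contractible periodic orbit, contrary to our
assumption.
\end{proof}

To finish, we check the remaining hypotheses of Proposition \ref{prop:degree}.
At a zero of $\F$, the linearization in $u$ is a real linear Cauchy--Riemann
operator, restricted by the condition $u(1)=w_0$ to a subspace of codimension
$n$. Its Maslov index vanishes because $u$ is homotopic to a constant, so its
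Fredholm index is $n-n=0$. As $\kappa_0=0$, the identity in \eqref{eq:energy}
shows that the constant map is the only zero of $\F(0,\cdot)$. There the
linearization is $\bar\partial$ acting on maps
$(\D^2,\partial\D^2,1)\to(\C^n,\R^n,0)$. This operator is injective, since a
holomorphic function with real boundary values is constant, and so it is
invertible.

By Propositions \ref{prop:degree} and \ref{prop:compact}, the section
$\F(R_0,\cdot)$ has a zero for every $R_0>0$. This contradicts Proposition
\ref{prop:empty}. Hence $X$ has a contractible periodic orbit.\qed

\end{document}
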